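\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ang}[1]{\langle#1\rangle}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\KL}{KL}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Optimal Arithmetic Regularity for Sets of Bounded VC Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite abelian group of exponent at most $r$, and suppose that the translates of $A \subseteq G$ form a set system of VC dimension at most $d$. We show that $A$ differs in at most $\epsilon|G|$ elements from a union of cosets of a subgroup of index at most $(Cr/\epsilon)^d$, where $C$ is an absolute constant. This improves the bound $\epsilon^{-d-o(1)}$ of Alon, Fox, and Zhao. For each fixed $r \ge 3$ it is best possible, for all $d$ and all $\epsilon<1/6$, up to the value of $C$.

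We also show that the $\delta$-almost periods of $A$ generate a group of $O(rd\delta)$-almost periods, and we obtain the optimal dependence on $\epsilon$ in arbitrary finite abelian groups, with coset progressions in place of subgroups.
\end{abstract}

\section{Introduction} \label{sec:intro}

Szemer\'edi's regularity lemma~\cite{Sz} partitions any graph into a bounded number of parts between which it looks mostly random. Green~\cite{Green} proved a counterpart for subsets of abelian groups, in which the parts are cosets of a subgroup when the group has bounded exponent. In both settings the number of parts can be of tower type~\cite{Gow,Green}. Much smaller partitions exist for objects of bounded VC dimension, and in this paper we determine how small they can be made in the arithmetic setting.

A family $\mathcal S$ of sets \emph{shatters} a set $U$ if each subset of $U$ has the form $U \cap T$ with $T \in \mathcal S$. The \emph{VC dimension} of $\mathcal S$ is the maximum size of a set that it shatters. Graphs whose neighborhoods form a family of bounded VC dimension have regular partitions of polynomial size, as shown by Alon, Fischer, and Newman~\cite{AFN} and Lov\'asz and Szegedy~\cite{LS}; see Fox, Pach, and Suk~\cite{FPS} for sharper bounds. For a subset $A$ of a finite abelian group $G$, the \emph{VC dimension of $A$} is that of the family $\{A+x : x \in G\}$.

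Following work of Terry and Wolf~\cite{TW} on stable sets, Alon, Fox, and Zhao~\cite{AFZ} proved that if $G$ has exponent at most $r$ and $A$ has VC dimension at most $d$, then $A$ is within $\epsilon|G|$ of a union of cosets of a subgroup of index at most $\epsilon^{-d-o(1)}$. Their $o(1)$ term depends on $r$ and $d$, and decays like $(\log(1/\epsilon))^{-1/5}$. Independently, Sisask~\cite{Sis} proved a version for all finite abelian groups using Bohr sets, and Conant, Pillay, and Terry~\cite{CPT} proved a qualitative version for all finite groups. Conant~\cite{Con} obtained index $O_{r,d,\nu}(\epsilon^{-d-\nu})$, for every $\nu>0$, in nonabelian groups of bounded exponent. More recently, Conant and Terry~\cite{CT} obtained polynomial bounds in arbitrary groups using coset nilprogressions. To our knowledge, the bound of~\cite{AFZ} has remained the best known for fixed $r$ and $d$.

Our first main result gives the optimal bound. It is proved in Section~\ref{sec:strong}.

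\begin{theorem}[Regularity lemma] \label{thm:reg}
There is an absolute constant $C$ such that the following holds for all positive integers $r,d$ and all $0<\epsilon<1$. Let $G$ be a finite abelian group of exponent at most $r$, and let $A \subseteq G$ have VC dimension at most $d$. Then there are a subgroup $H$ of index at most $(Cr/\epsilon)^d$ and a union $S$ of $H$-cosets with $\abs{A \sd S} \le \epsilon\abs{G}$.
\end{theorem}

In Section~\ref{sec:lower} we show that index $(6\epsilon)^{-d}$ is necessary for every $\epsilon<1/6$. This holds for all $d$ when $r \ge 3$, and for all odd $d$ when $r=2$. We also show that the factor $r^d$ cannot be replaced by $o(r^{d-1})$.

For fixed $d$, the $o(1)$ can be removed by a short greedy argument that seems to have been overlooked. It gives index $(31rd/\epsilon)^d$ (Proposition~\ref{prop:greedy}). Most of our work goes into removing the factor $d^d$, which requires a better understanding of the sets of \emph{almost periods}
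\[
B_\delta = \{x \in G : \abs{A \sd (A+x)} \le \delta\abs{G}\}.
\]
It was observed in~\cite{AFZ} that $B_\delta$ has density at least $(\delta/30)^d$, and that any subgroup contained in $B_\epsilon$ satisfies the conclusion of the regularity lemma. Our second main result, from which the first follows, says that $B_\delta$ is always close to being a subgroup.

\begin{theorem}[Almost periods] \label{thm:periods}
There is an absolute constant $C$ such that the following hold for all $r,d,G,A$ as in Theorem~\ref{thm:reg} and all $\delta>0$.
\begin{enumerate}
\item[(a)] For every $L \ge C$ there is a subgroup $H \subseteq B_{Lr\delta}$ with $\abs{H \cap B_\delta} \ge e^{-Cd/L}\abs{B_\delta}$.
\item[(b)] The subgroup generated by $B_\delta$ is contained in $B_{Crd\delta}$.
\end{enumerate}
\end{theorem}

The factor $rd$ in (b) is sharp up to a constant. The proof uses no Freiman-type theorem.

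Without a bound on the exponent, subgroups must be replaced by other structures. A \emph{coset progression of dimension $D$} is a set of the form
\[
H + \{x_0 + a_1v_1 + \dots + a_Dv_D : a_i \in \ZZ,\ 0 \le a_i < \ell_i\},
\]
where $H$ is a subgroup. It is \emph{proper} if its size is $\abs{H}\ell_1\cdots\ell_D$. By \cite[Proposition~5.4]{AFZ}, the set $B_\epsilon$ contains a proper coset progression of density $\epsilon^{d+o(1)}$, provided that the dimension is allowed to grow as $\epsilon \to 0$. In Section~\ref{sec:general} we remove both losses.

\begin{theorem}[General abelian groups] \label{thm:general}
For every positive integer $d$ there is $C_d$ such that the following holds. If $G$ is a finite abelian group, $A \subseteq G$ has VC dimension at most $d$, and $0<\epsilon<1$, then $B_\epsilon$ contains a proper coset progression of dimension at most $C_d$ and size at least $\epsilon^d\abs{G}/C_d$.
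\end{theorem}

\section{Regularity lemma} \label{sec:reg}

This section collects the basic tools and gives the greedy argument. Throughout Sections~\ref{sec:reg}--\ref{sec:general}, $G$ is a finite abelian group and $A \subseteq G$ has VC dimension at most $d \ge 1$. Put
\[
\rho(x) = \abs{A \sd (A+x)}/\abs{G}.
\]
Then $\rho(-x)=\rho(x)$ and $\rho(x+y) \le \rho(x)+\rho(y)$. Logarithms are natural.

We need Haussler's theorem for an arbitrary measure on the ground set. This form follows from the uniform one by duplicating points.

\begin{lemma}[Haussler's packing lemma~\cite{Hau}] \label{lem:haussler}
Let $\pi$ be a probability measure on a finite set, let $\mathcal S$ be a family of subsets of VC dimension at most $d$, and let $0<\eta\le 1$. If $\pi(S \sd T)>\eta$ for all distinct $S,T \in \mathcal S$, then $\abs{\mathcal S} \le (30/\eta)^d$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 2.2]{AFZ}}] \label{lem:ball}
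For $0<\delta\le1$ we have $\abs{B_\delta} \ge (\delta/30)^d\abs{G}$.
\end{lemma}

Let $f=1_A$. Norms and inner products on $G$ are taken with respect to the uniform probability measure. Define a measure $\mu$ on the dual group by $\mu(\gamma)=|\ang{f,\gamma}|^2$. By Parseval's identity,
\begin{equation} \label{eq:parseval}
\rho(x) = \sum_\gamma \mu(\gamma)\abs{\gamma(x)-1}^2 .
\end{equation}
For a subgroup $H$, let
\[
\err(H) = \mu\{\gamma : \gamma \text{ is nontrivial on } H\}.
\]
The second part of the next lemma is taken from the proof of \cite[Lemma 2.4]{AFZ}.

\begin{lemma} \label{lem:subgroup}
Let $H$ be a subgroup of $G$. Then $H \subseteq B_{4\err(H)}$. If $H \subseteq B_\epsilon$, then $\abs{A \sd S} \le \epsilon\abs{G}$ for some union $S$ of $H$-cosets.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:parseval}. For the second, let $a(y)$ be the density of $A$ in $y+H$, and let $S=\{y : a(y) \ge 1/2\}$. Then
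\[
\abs{A \sd S}/\abs{G} = \EE_y \min\{a(y),1-a(y)\} \le \EE_y\, 2a(y)(1-a(y)) = \EE_{x \in H}\,\rho(x) \le \epsilon. \qedhere
\]
\end{proof}

We now build a subgroup one generator at a time. A small subgroup must miss some very good almost period, so the errors form a geometric series.

\begin{proposition} \label{prop:greedy}
If $G$ has exponent at most $r$ and $0<\epsilon<1$, then $B_\epsilon$ contains a subgroup of index at most $(31rd/\epsilon)^d$.
\end{proposition}

\begin{proof}
Let $\alpha=(\epsilon/(31rd))^d$ and $H_0=\{0\}$. Suppose that $H_t$ has density $\alpha_t<\alpha$. By Lemma~\ref{lem:ball} there is $x_t \notin H_t$ with $\rho(x_t) \le 31\alpha_t^{1/d}$. Put $H_{t+1}=H_t+\ang{x_t}$, so that $\alpha_{t+1} \ge 2\alpha_t$. The process ends with a subgroup $H_n$ of density at least $\alpha$. Each $x \in H_n$ can be written as $\sum_{t<n} a_tx_t$ with $\abs{a_t} \le r/2$, and so
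\[
\rho(x) \le \frac r2 \cdot 31\alpha^{1/d}\sum_{s \ge 0}2^{-s/d} \le 31rd\,\alpha^{1/d}=\epsilon. \qedhere
\]
\end{proof}

The factor $d^d$ cannot be removed using only Lemma~\ref{lem:ball} and the triangle inequality. For instance, let $n=2^d$, and give $\FF_2^n$ the Hamming metric scaled by $2^{-n/d}$. A short calculation shows that its balls obey the bound in Lemma~\ref{lem:ball}. However, a subgroup inside the ball of radius $\epsilon=d2^{-n/d}$ has dimension at most $d$, and hence index at least $(d/(2\epsilon))^d$. To exclude this behavior we will apply Lemma~\ref{lem:haussler} to nonuniform measures.

\section{A strengthened regularity lemma} \label{sec:strong}

Here we prove Theorem~\ref{thm:periods} and deduce Theorem~\ref{thm:reg}. Let $R \le r$ be the exponent of $G$, and let $\Omega$ be the set of $R$-th roots of unity other than $1$. For $\omega=e^{2\pi ik/R}$ with $\abs{k} \le R/2$, put $w(\omega)=\abs{k}^{1/2}$. Thus $w(1)=0$, while $w \ge 1$ on $\Omega$ and $\sum_{\omega\in\Omega}w(\omega)^{-3} \le 2\zeta(3/2)<6$. Define the \emph{cost} of $x \in G$ by
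\[
c(x)=\sum_\gamma \mu(\gamma)\,w(\gamma(x)).
\]
The weights serve only to keep the dependence on $r$ linear. When $R=2$ we have $c=\rho/4$.

\begin{lemma} \label{lem:cost}
For all $x \in G$ we have $c(x) \le 2r\rho(x)$.
\end{lemma}

\begin{proof}
Let $m \ge 1$ be an integer and let $n=\lceil R/m\rceil$. If $w(\omega)^2 \ge m$, then $\abs{\omega-1} \ge 4m/R$, so $|\sum_{0\le t<n}\omega^t| \le R/(2m) \le n/2$. Hence the average of $\abs{\omega^t-1}^2$ over $0 \le t<n$ is at least $1$. By \eqref{eq:parseval},
\[
\mu\{\gamma : w(\gamma(x))^2 \ge m\} \le \frac1n\sum_{t=0}^{n-1}\rho(tx) \le \frac{n-1}2\rho(x) \le \frac{R}{2m}\rho(x).
\]
Multiply by $m^{-1/2}$ and sum over $m$. Since $k^{1/2} \le \sum_{m \le k}m^{-1/2}$, this gives $c(x) \le \frac12\zeta(3/2)R\rho(x)$.
\end{proof}

The main step shows that if cheap elements generate a subgroup of large error, then we can halve the error while keeping many of the elements.

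\begin{proposition} \label{prop:halve}
There is an absolute constant $C_0$ such that the following holds for all $\delta>0$ and $L \ge C_0$. Let $G'$ be a subgroup with $\err(G') \le L\delta$, and let $\nu_0$ be a probability measure supported on $\{x \in G' : c(x) \le \delta\}$. Then there is a subgroup $H$ with $\err(H) \le L\delta/2$ and $\nu_0(H) \ge e^{-C_0d/L}$.
\end{proposition}

The plan is as follows. We choose a measure $\nu$ that minimizes a concave potential plus a multiple of its relative entropy, and we let $H$ be generated by its support. Minimality implies that a small amount of information cannot help much in predicting the value of a character along a random walk driven by $\nu$. On the other hand, if $\mu$ gives substantial weight to characters that take about $T$ steps to mix, then Haussler's lemma supplies $O(d)$ bits that do help at time $T$. So slowly mixing characters have little weight, and the remaining characters are controlled by Markov's inequality. Testing an entropic minimizer against its own conditionings is an idea that we borrow from Gowers, Green, Manners, and Tao~\cite{GGMT}. Our use of the chain rule is in the spirit of correlation rounding~\cite{BRS}.

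We fix the following notation until the end of the proof of the proposition. Let $0<\theta\le1/8$ be an absolute constant to be chosen, let $C_0=2/\theta$, and put
\[
\Delta=L\delta, \qquad \kappa=\theta\Delta L^{1/4}/d .
\]
Let $\Gamma$ be the set of characters that are nontrivial on $G'$, so $\mu(\Gamma) \le \Delta$. For a probability measure $\nu$ on $\supp\nu_0$, define
\[
p_\nu(\gamma,\omega)=\nu\{x : \gamma(x)=\omega\}, \qquad
\Psi(\nu)=\sum_{\gamma\in\Gamma}\mu(\gamma)\sum_{\omega\in\Omega}p_\nu(\gamma,\omega)^{3/4}.
\]
Writing $p^{3/4}=(wp)^{3/4}(w^{-3})^{1/4}$ and applying H\"older's inequality, we get
\[
\Psi(\nu_0) \le (\EE_{x \sim \nu_0}c(x))^{3/4}(6\Delta)^{1/4} \le 2\Delta L^{-3/4}.
\]

From now on, $\nu$ denotes a minimizer of $\Psi(\nu)+\kappa\KL(\nu\|\nu_0)$, where $\KL(\nu\|\nu_0)=\sum_x\nu(x)\log(\nu(x)/\nu_0(x))$. It exists by compactness. Let $H$ be the subgroup generated by $\supp\nu$. By Jensen's inequality and comparison with $\nu_0$,
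\begin{equation} \label{eq:size}
\log\frac1{\nu_0(H)} \le \KL(\nu\|\nu_0) \le \frac{\Psi(\nu_0)}{\kappa} \le \frac{C_0d}{L}.
\end{equation}
Put $\lambda(\gamma)=\nu\{x : \gamma(x)\ne1\}$. Then $\lambda$ vanishes outside $\Gamma$, and
\begin{equation} \label{eq:lambda}
\err(H)=\mu\{\gamma : \lambda(\gamma)>0\}, \qquad \sum_\gamma\mu(\gamma)\lambda(\gamma) \le \EE_{x \sim \nu}c(x) \le \delta.
\end{equation}

We first record what minimality gives for a single sample. Below, $I$ denotes mutual information.

\begin{lemma} \label{lem:one-step}
Let $X$ have law $\nu$, let $Z$ be any random variable taking finitely many values, and let $\nu_Z$ be the conditional law of $X$ given $Z$. Then there are numbers $q(\gamma) \ge 0$ with $\sum_{\gamma\in\Gamma}\mu(\gamma)q(\gamma) \le \kappa I(X;Z)$ such that, for all $\gamma\in\Gamma$,
\[
\sum_{\omega\in\Omega}\EE\abs{p_{\nu_Z}(\gamma,\omega)-p_\nu(\gamma,\omega)} \le 7\lambda(\gamma)^{5/8}q(\gamma)^{1/2}.
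\]
\end{lemma}

\begin{proof}
We have $\EE\KL(\nu_Z\|\nu_0)=\KL(\nu\|\nu_0)+I(X;Z)$, so the minimality of $\nu$ gives
\begin{equation} \label{eq:minimal}
\Psi(\nu)-\EE\Psi(\nu_Z) \le \kappa I(X;Z).
\end{equation}
Fix $\gamma$ and $\omega$, and write $p=p_\nu(\gamma,\omega)$ and $P=p_{\nu_Z}(\gamma,\omega)$, so that $\EE P=p$. Let $q(\gamma,\omega)=p^{3/4}-\EE P^{3/4} \ge 0$. Suppose that $p>0$. The function $t^{3/4}$ is concave, and its second derivative is at most $-\frac3{16}p^{-5/4}$ on $(0,p]$. Hence
\[
P^{3/4} \le p^{3/4}+\tfrac34p^{-1/4}(P-p)-\tfrac3{32}p^{-5/4}(p-P)_+^2 .
\]
Since $\EE(p-P)_+=\frac12\EE\abs{P-p}$, taking expectations gives $q(\gamma,\omega) \ge \frac3{128}p^{-5/4}(\EE\abs{P-p})^2$. Thus $\EE\abs{P-p} \le 7p^{5/8}q(\gamma,\omega)^{1/2}$, which also holds when $p=0$.

Put $q(\gamma)=\sum_{\omega \in \Omega}q(\gamma,\omega)$. The first claim is then \eqref{eq:minimal}. The second follows from the Cauchy--Schwarz inequality and the bound $\sum_{\omega \in \Omega}p_\nu(\gamma,\omega)^{5/4} \le \lambda(\gamma)^{5/4}$.
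\end{proof}

Next we introduce the random walk. Given a positive integer $T$, let $X_1,\dots,X_T$ have law $\nu$ and let $U_1,\dots,U_T$ be uniform on $\{0,\dots,R-1\}$, all independent. Put
\[
W=U_1X_1+\dots+U_TX_T, \qquad s(\gamma)=\EE\gamma(W)=(1-\lambda(\gamma))^T.
\]
Note that $W$ and $-W$ have the same law. For a function $Y$ of $W$, we measure how well $Y$ predicts the characters by
\[
V(Y)=\sum_{\gamma\in\Gamma}\mu(\gamma)s(\gamma)^2\,\EE\bigl|\EE[\gamma(W)\mid Y]-s(\gamma)\bigr|^2 .
\]

\begin{lemma} \label{lem:upper}
If $Y$ takes at most $N$ values, then $V(Y) \le 4\Delta T^{-1/2}+28T^{-1/8}(\Delta\kappa\log N)^{1/2}$.
\end{lemma}

\begin{proof}
Let $U=(U_1,\dots,U_T)$ and $Z_i=(Y,U,X_1,\dots,X_{i-1})$. Since $X_i$ is independent of $(U,X_1,\dots,X_{i-1})$, the chain rule gives
\[
\sum_{i=1}^T I(X_i;Z_i)=I(X_1,\dots,X_T;Y\mid U) \le \log N.
\]
Apply Lemma~\ref{lem:one-step} to each pair $(X_i,Z_i)$ to obtain numbers $q_i(\gamma)$, and put $q=\sum_iq_i$. Then $\sum_{\gamma\in\Gamma}\mu(\gamma)q(\gamma) \le \kappa\log N$.

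Fix $\gamma\in\Gamma$, and drop it from the notation for $\lambda$, $s$, $q_i$, and $q$. Let
\[
b_i=\EE[\gamma(U_iX_i)\mid U]=1+\sum_{\omega\in\Omega}p_\nu(\gamma,\omega)(\omega^{U_i}-1).
\]
The same formula, with the conditional law of $X_i$ given $Z_i$ in place of $\nu$, gives $\EE[\gamma(U_iX_i)\mid Z_i]$. Therefore
\[
\EE\bigl|\EE[\gamma(U_iX_i)\mid Z_i]-b_i\bigr| \le 14\lambda^{5/8}q_i^{1/2}.
\]
Now write
\[
\gamma(W)-\prod_{i=1}^Tb_i=\sum_{i=1}^T\Bigl(\prod_{j<i}\gamma(U_jX_j)\prod_{j>i}b_j\Bigr)\bigl(\gamma(U_iX_i)-b_i\bigr).
\]
In the $i$-th term, the first factor is determined by $Z_i$ and has modulus at most $1$. Conditioning this term on $Z_i$ and then on $Y$, we find that
\[
\EE\Bigl|\EE\Bigl[\gamma(W)-\prod_ib_i\Bigm| Y\Bigr]\Bigr| \le 14\lambda^{5/8}\sum_iq_i^{1/2} \le 14\lambda^{5/8}(Tq)^{1/2}.
\]
The $b_i$ are independent, have mean $1-\lambda$, and satisfy $\abs{b_i} \le 1$ and $\abs{b_i-1} \le 2\lambda$. So their product has mean $s$ and variance at most $4T\lambda^2$. Since $\abs{\EE[\gamma(W)\mid Y]-s} \le 2$, it follows that
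\[
\EE\bigl|\EE[\gamma(W)\mid Y]-s\bigr|^2 \le 2\,\EE\bigl|\EE[\gamma(W)\mid Y]-s\bigr| \le 4T^{1/2}\lambda+28\lambda^{5/8}(Tq)^{1/2}.
\]
As $s \le e^{-T\lambda}$, we have $s^2T\lambda \le 1$ and $s^2(T\lambda)^{5/8} \le 1$. Hence
\[
V(Y) \le \sum_{\gamma\in\Gamma}\mu(\gamma)\bigl(4T^{-1/2}+28T^{-1/8}q(\gamma)^{1/2}\bigr),
\]
and the lemma follows from the Cauchy--Schwarz inequality and $\mu(\Gamma) \le \Delta$.
\end{proof}

The weight of the characters that mix in about $T$ steps is measured by
\[
\beta(T)=\sum_{\gamma}\mu(\gamma)s(\gamma)^3(1-s(\gamma))^2 .
\]
The following lemma is the only place in the proof of Theorem~\ref{thm:periods} where VC dimension is used.

\begin{lemma} \label{lem:lower}
For every $0<\eta\le1$ there is a function $Y$ of $W$, taking at most $(30/\eta)^d$ values, such that
\[
\beta(T)^2 \le 8\eta\Delta^2+2\Delta^{3/2}V(Y)^{1/2}.
\]
\end{lemma}

\begin{proof}
Define $M\varphi(y)=\EE\varphi(y+W)$. This operator is self-adjoint, and $M\gamma=s(\gamma)\gamma$. Put $g=Mf$ and $h=g-Mg$. Then $\abs{h} \le 1$, $\norm{h}_2^2 \le \Delta$, and $\ang{h,Mh}=\beta(T)$. We may assume that $h \ne 0$. Since $f$ takes values in $\{0,1\}$ and $h=M(f-Mf)$,
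\[
\norm{h}_1 \le \norm{f-Mf}_1=2\ang{f,f-Mf}=2\sum_\gamma\mu(\gamma)(1-s(\gamma)) \le 2\Delta.
\]
Let $y$ be uniform on $G$ and independent of $W$. We estimate
\[
J=\EE_{y,W}\,\abs{h(y)}\abs{g(y+W)-Mg(y)}
\]
from both sides.

For the lower bound, let $h_+$ and $h_-$ be the positive and negative parts of $h$, and let $\varphi$ be either of them. The pairs $(y,y+W)$ and $(y+W,y)$ have the same law, so
\[
\EE_{y,W}\,\varphi(y)\varphi(y+W)\bigl(g(y+W)-Mg(y)\bigr)=\ang{\varphi M\varphi,\,g-Mg}=\pm\ang{\varphi^2,M\varphi}.
\]
As $0 \le \varphi \le 1$, this gives $J \ge \sum_\pm\ang{h_\pm^2,Mh_\pm}$. We also have $\ang{h_+,Mh_-} \ge 0$, so $\beta(T) \le \sum_\pm\ang{h_\pm,Mh_\pm}$. By the Cauchy--Schwarz inequality,
\begin{equation} \label{eq:J}
\beta(T)^2 \le \Bigl(\sum_\pm\ang{h_\pm^2,Mh_\pm}\Bigr)\Bigl(\sum_\pm\ang{1,Mh_\pm}\Bigr) \le J\norm{h}_1 \le 2\Delta J.
\end{equation}

For the upper bound, let $\pi$ be the probability measure on $G$ proportional to $M\abs{h}$. Take a maximal family of translates of $A$ whose pairwise symmetric differences have $\pi$-measure greater than $\eta$. By Lemma~\ref{lem:haussler}, we obtain a map $x \mapsto \tilde x$ from $G$ to itself, taking at most $(30/\eta)^d$ values, with $\pi((A-x)\sd(A-\tilde x)) \le \eta$ for all $x$. Since $M$ is a self-adjoint average of translations,
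\[
\EE_y\abs{h(y)}\abs{g(y+x)-g(y+\tilde x)} \le \EE_y\,(M\abs{h})(y)\abs{f(y+x)-f(y+\tilde x)} \le \eta\norm{h}_1 \le 2\eta\Delta.
\]
Let $Y=\widetilde W$ and $g_Y(y)=\EE[g(y+W)\mid Y]$. By the last inequality and convexity, both $g(\cdot+W)$ and $g_Y$ are within $2\eta\Delta$ of $g(\cdot+Y)$ in the $L^1$ norm weighted by $\abs{h}$. Hence
\[
J \le 4\eta\Delta+\EE\ang{\abs{h},\abs{g_Y-Mg}} \le 4\eta\Delta+\norm{h}_2\bigl(\EE\norm{g_Y-Mg}_2^2\bigr)^{1/2}.
\]
Parseval's identity gives $\EE\norm{g_Y-Mg}_2^2=V(Y)$. Thus $J \le 4\eta\Delta+(\Delta V(Y))^{1/2}$, and we conclude using \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:halve}]
By \eqref{eq:size}, it remains to bound $\err(H)$. In this proof, implied constants are absolute and do not depend on $\theta$. For $k \ge 0$, let $T_k=2^k\lfloor L/4\rfloor$. Since $L \ge 2/\theta \ge 16$, we have $T_k \ge 2^kL/8 \ge 2^k/(4\theta)$.

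Apply Lemma~\ref{lem:lower} with $T=T_k$ and $\eta=\theta2^{-k}$. By Lemma~\ref{lem:upper} and the definition of $\kappa$, the resulting $Y$ satisfies
\[
\frac{V(Y)}{\Delta} \le 4T_k^{-1/2}+28\Bigl(\frac L{T_k}\Bigr)^{1/8}\Bigl(\theta\log\frac{30\cdot2^k}\theta\Bigr)^{1/2}=O\bigl(\theta^{1/4}2^{-k/16}\bigr).
\]
Therefore $\beta(T_k)=O(\theta^{1/16}2^{-k/64}\Delta)$.

Suppose that $0<\lambda(\gamma) \le 1/T_0$. Then $1/2<T_k\lambda(\gamma) \le 1$ for some $k \ge 0$. At time $T_k$ we have $1/4 \le s(\gamma) \le e^{-1/2}$, and so $s(\gamma)^3(1-s(\gamma))^2 \ge 1/120$. It follows that
\[
\mu\{\gamma : 0<\lambda(\gamma) \le 1/T_0\} \le 120\sum_{k \ge 0}\beta(T_k)=O(\theta^{1/16}\Delta).
\]
We choose $\theta$ so that this is at most $\Delta/4$. By \eqref{eq:lambda} and Markov's inequality, $\mu\{\gamma : \lambda(\gamma)>1/T_0\} \le T_0\delta \le \Delta/4$. Hence $\err(H) \le \Delta/2$.
\end{proof}

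The losses in Proposition~\ref{prop:halve} are summable over dyadic values of $L$, so the hypothesis on $G'$ can be dropped.

\begin{proposition} \label{prop:iterate}
Let $\delta>0$ and $L \ge C_0$, and let $\nu_0$ be a probability measure supported on $\{x \in G : c(x) \le \delta\}$. Then there is a subgroup $H$ with $\err(H) \le L\delta$ and $\nu_0(H) \ge e^{-C_0d/L}$.
\end{proposition}

\begin{proof}
Choose $n \ge 0$ with $\err(G) \le 2^nL\delta$, and let $H_n=G$. Suppose that $j \ge 1$, $\err(H_j) \le 2^jL\delta$, and $\nu_0(H_j)>0$. Apply Proposition~\ref{prop:halve} with $G'=H_j$, with $2^jL$ in place of $L$, and with $\nu_0$ conditioned on $H_j$. We obtain a subgroup $H_{j-1}$ with $\err(H_{j-1}) \le 2^{j-1}L\delta$ and $\nu_0(H_{j-1}) \ge e^{-C_0d/(2^jL)}\nu_0(H_j)$. Take $H=H_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periods}]
Let $C=32C_0$. By Lemma~\ref{lem:cost}, every element of $B_\delta$ has cost at most $2r\delta$.

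For (a), apply Proposition~\ref{prop:iterate} to the uniform measure on $B_\delta$, with parameters $2r\delta$ and $L/8$. The resulting subgroup contains at least an $e^{-8C_0d/L}$ fraction of $B_\delta$. Its error is at most $Lr\delta/4$, so it lies in $B_{Lr\delta}$ by Lemma~\ref{lem:subgroup}.

For (b), apply Proposition~\ref{prop:iterate} with parameters $2r\delta$ and $2C_0d$. It shows that every probability measure on $B_\delta$ gives mass at least $1/2$ to some subgroup of error at most $4C_0rd\delta$. By the minimax theorem, there is a random subgroup $H$, always of error at most $4C_0rd\delta$, that contains each given element of $B_\delta$ with probability at least $1/2$. A character that is nontrivial on $\ang{B_\delta}$ is nontrivial on some element of $B_\delta$, so it is nontrivial on $H$ with probability at least $1/2$. Thus
\[
\err(\ang{B_\delta}) \le 2\,\EE\err(H) \le 8C_0rd\delta,
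\]
and (b) follows from Lemma~\ref{lem:subgroup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $C$ be as in Theorem~\ref{thm:periods}, and apply part (a) with $L=C$ and $\delta=\epsilon/(Cr)$. By Lemma~\ref{lem:ball}, we get a subgroup $H \subseteq B_\epsilon$ of index at most $(30eCr/\epsilon)^d$. Lemma~\ref{lem:subgroup} provides $S$.
\end{proof}

\section{General abelian groups} \label{sec:general}

We turn to Theorem~\ref{thm:general}. Write $kB$ for the $k$-fold sumset of a set $B$. We use the following known result.

\begin{theorem}[Bogolyubov--Ruzsa lemma; {\cite[Section 5]{GR}}, see also {\cite[Theorem 5.3]{AFZ}}] \label{thm:bog}
If $B$ is a finite nonempty subset of an abelian group and $\abs{B+B} \le K\abs{B}$, then $2B-2B$ contains a proper coset progression of dimension $O_K(1)$ and size $\Omega_K(\abs{B})$.
\end{theorem}

Call a coset progression \emph{centered} if it has the form $H+\{\sum_ia_iv_i : \abs{a_i} \le n_i\}$ with integers $n_i \ge 0$. The difference set of a coset progression is a centered coset progression of the same dimension.

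As in~\cite{AFZ}, we begin by finding a scale of bounded doubling. This scale may be $\delta/L$ with $L$ large, which costs a factor $L^d$ in size. In that case, however, there are very many almost periods at scale $\delta/\sqrt L$, and we use them greedily to recover the loss.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Implied constants depend only on $d$. It suffices to find, for each $0<\delta<1$, a centered coset progression $Q \subseteq B_{O(\delta)}$ of dimension $O(1)$ and size $\Omega(\delta^d\abs{G})$. Indeed, $Q+Q$ is covered by $O(1)$ translates of $Q$, so Theorem~\ref{thm:bog} gives a proper coset progression of size $\Omega(\abs{Q})$ inside $4Q \subseteq B_{O(\delta)}$. We then take $\delta$ to be a small multiple of $\epsilon$.

Let $K=2^{6d}$, let $j \ge 0$ be the least integer with $|B_{\delta/2^j}| \le K|B_{\delta/2^{j+1}}|$, and put $L=2^j$. Such a $j$ exists because $G$ is finite. Apply Theorem~\ref{thm:bog} to $B_{\delta/(2L)}$ and pass to the difference set. By Lemma~\ref{lem:ball}, we obtain a centered coset progression $P_0 \subseteq B_{4\delta/L}$, with subgroup $H_0$ and dimension $D=O(1)$, such that
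\[
\abs{P_0}=\Omega(L^{-d}\delta^d\abs{G}).
\]
Let $B'=B_{\delta/2^{\lceil j/2\rceil}}$. Then $\rho \le \delta L^{-1/2}$ on $B'$, and the minimality of $j$ gives
\[
\abs{B'} \ge K^{\lfloor j/2\rfloor}\abs{B_{\delta/L}}=\Omega(L^{2d}\delta^d\abs{G}).
\]
Put $m=\max\{D,8d\}$ and $\ell=\lceil L^{d/m}\rceil$. Then $L^d \le \ell^m=O(L^d)$ and $\ell \le 2L^{1/8}$.

We first try to add new dimensions. If $t<m$ and some $x \in B'$ satisfies $kx \notin 2P_t$ for all $1 \le k \le \ell$, let $P_{t+1}=P_t+\{ax : \abs{a} \le \ell\}$. The sets $P_t+ax$ with $0 \le a \le \ell$ are disjoint, so $\abs{P_{t+1}} \ge \ell\abs{P_t}$. Every $P_t$ lies in $B_\eta$, where
\[
\eta=4\delta/L+m\ell\delta L^{-1/2}=O(\delta L^{-3/8}).
\]
If we reach $P_m$, then $\abs{P_m} \ge L^d\abs{P_0}$ and we take $Q=P_m$.

Otherwise we stop at some $P=H_0+\{\sum_ia_iv_i : \abs{a_i} \le n_i\}$ of dimension less than $2m$. For every $x \in B'$ there is then $1 \le k \le \ell$ with $kx \in H_0+\sum_ia_iv_i$, where $\abs{a_i} \le 2n_i$. Write $a_i=kb_i+e_i$ with $\abs{b_i} \le \abs{a_i}$ and $\abs{e_i}<k$, and put $p(x)=\sum_ib_iv_i \in 2P$. Then
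\[
k(x-p(x)) \in H_0+\sum_ie_iv_i.
\]
There are at most $(2\ell)^{2m}=O(L^{2d})$ possibilities for $k$ and the $e_i$. So they are constant on some nonempty $X \subseteq B'$ with $\abs{X}=\Omega(\delta^d\abs{G})$. Fix $x_0 \in X$, and for $x \in X$ put
\[
z(x)=(x-p(x))-(x_0-p(x_0)).
\]
Then $kz(x) \in H_0$ and $\rho(z(x)) \le 2\delta L^{-1/2}+4\eta=O(\delta L^{-3/8})$.

Now we enlarge the subgroup. If $t<dj$ and $z(x) \notin H_t+2P$ for some $x \in X$, let $H_{t+1}=H_t+\ang{z(x)}$. Then $\abs{H_{t+1}+P} \ge 2\abs{H_t+P}$. Let $H$ be the final subgroup, and put $Q=H+4P$. Each element of $H$ is the sum of an element of $H_0$ and at most $dj\ell$ elements of the form $z(x)$. Since $j\ell L^{-3/8}=O(1)$, we have $Q \subseteq B_{O(\delta)}$.

If we made $dj$ steps, then $\abs{Q} \ge L^d\abs{P_0}$. If not, then $z(x)+p(x) \in Q$ for every $x \in X$, so $Q$ contains a translate of $X$. In both cases $\abs{Q}=\Omega(\delta^d\abs{G})$.
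\end{proof}

\section{Lower bounds} \label{sec:lower}

A paraboloid shows that Theorem~\ref{thm:reg} has the right dependence on $\epsilon$ and $d$, and that Theorem~\ref{thm:general} has the right dependence on $\epsilon$.

\begin{proposition} \label{prop:paraboloid}
Let $d \ge 1$ and $0<\epsilon<1/6$. Let $p=3$, or let $p=2$ and $d$ be odd. Then there are an abelian group $G$ of exponent $p$ with $\abs{G} \ge (6\epsilon)^{-d}$ and a set $A \subseteq G$ of VC dimension at most $d$ such that $B_{2\epsilon}=\{0\}$. In particular, if $\abs{A \sd S} \le \epsilon\abs{G}$ for a union $S$ of $H$-cosets, then $H$ is trivial.
\end{proposition}

\begin{proof}
Let $q$ be the largest power of $p$ that is less than $1/(2\epsilon)$, so that $q \ge 1/(6\epsilon)>1$. Choose a quadratic form $F$ on $\FF_q^{d-1}$ whose polar form $\ang{y,a}=F(y+a)-F(y)-F(a)$ is nondegenerate. We can take $\sum_iy_i^2$ if $p=3$, and $\sum_iy_{2i-1}y_{2i}$ if $p=2$. Let $G=\FF_q^{d-1}\times\FF_q$ and $A=\{(y,F(y)) : y \in \FF_q^{d-1}\}$. Then
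\[
A+(a,b)=\{(y,z) : z-F(y)=b+F(a)-\ang{y,a}\}.
\]
So the bijection $(y,z)\mapsto(y,z-F(y))$ takes distinct translates of $A$ to distinct affine hyperplanes. A set shattered by hyperplanes is affinely independent and lies in a hyperplane, so it has at most $d$ points. Distinct hyperplanes share at most $q^{d-2}$ points, so $\rho(x) \ge 2(1-1/q)/q \ge 1/q>2\epsilon$ for $x \ne 0$. Finally, $\abs{A \sd S} \le \epsilon\abs{G}$ implies $H \subseteq B_{2\epsilon}$ by the triangle inequality.
\end{proof}

For the dependence on $r$, let $d \ge 2$, let $r \ge 5$ be prime, and let $A \subseteq (\ZZ/r\ZZ)^{d-1}$ be the image of the integer points in the Euclidean ball of radius $r/8$ about the origin. Any shattered set can be translated into $A$. On $A$, each translate of $A$ agrees with a Euclidean ball. Balls in $\RR^{d-1}$ have VC dimension $d$~\cite{Dud}, so $A$ has VC dimension at most $d$. The density of $A$ is at least $(8\sqrt d)^{-d}$, and $A$ contains at most half of the points of any line. Hence $\abs{A \sd S} \ge \abs{A}$ for every union $S$ of cosets of a nontrivial subgroup. So index $r^{d-1}$ is necessary whenever $\epsilon<(8\sqrt d)^{-d}$.

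Finally, we show that the factor $rd$ in Theorem~\ref{thm:periods}(b) is needed. Let $r$ be even, let $E$ be an elementary abelian $2$-group of order $k$, and take
\[
G=E\times(\ZZ/r\ZZ)^E, \qquad A=\{(i,y) : y_i \in \{1,\dots,r/2\}\}.
\]
A set of $5k$ points, of which $n_i$ have first coordinate $i$, has at most $k\prod_i(2n_i+1) \le k11^k<2^{5k}$ distinct intersections with translates of $A$. So $A$ has VC dimension less than $5k$. The $k$ standard generators of $(\ZZ/r\ZZ)^E$ each have $\rho=2/(rk)$, while the subgroup that they generate contains an element with $\rho=1$.

\section{Concluding remarks}

Theorem~\ref{thm:periods} does not refer to the density of $A$, so it is also useful for sparse sets. Suppose that $A$ is nonempty and $\abs{A+A} \le K\abs{A}$. Applying Lemma~\ref{lem:haussler} to the sets $A+a$ with $a \in A$, on the ground set $A+A$, gives $|B_{t\abs{A}/\abs{G}}| \ge (t/(30K))^d\abs{A}$ for $0<t\le1$. So there is a subgroup $H$ with $\abs{H} \ge (\epsilon/(CrK))^d\abs{A}$, for an absolute constant $C$, such that $\abs{A \sd S} \le \epsilon\abs{A}$ for some union $S$ of $H$-cosets. This should be compared with the polynomial Bogolyubov--Ruzsa theorems for sets of bounded VC dimension in~\cite{Sis,CT}.

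\medskip

It was conjectured in \cite[Conjecture 5.1]{AFZ} that in nonabelian groups of bounded exponent one can take $H$ to be a \emph{normal} subgroup of polynomial index. The following example, which we have not seen recorded, shows that this is too much to ask. Let $E=\FF_2^m$, and let $G=\FF_2^E\rtimes E$, which has exponent $4$. The subgroup $A=\{(u,0) : u_0=0\}$ has index $2^{m+1}$ and VC dimension $1$. Its conjugates intersect trivially, so it contains no nontrivial normal subgroup. Hence $A$ occupies at most half of each coset of any such subgroup, and $\abs{A \sd S} \ge \abs{A}$ for every union $S$ of these cosets. For $\epsilon=2^{-m-2}$, only the trivial normal subgroup works, and its index exceeds $2^{1/(4\epsilon)}$.

Without normality, we expect that Conant's bound~\cite{Con} can be sharpened. We have not been able to prove this, since both Proposition~\ref{prop:greedy} and Theorem~\ref{thm:periods} rely on commutativity.

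\begin{conjecture}
Let $G$ be a finite group of exponent at most $r$, and suppose that the left translates of $A \subseteq G$ have VC dimension at most $d$. Then for every $0<\epsilon<1$ there are a subgroup $H$ of index $O_{r,d}(\epsilon^{-d})$ and a union $S$ of right cosets of $H$ with $\abs{A \sd S} \le \epsilon\abs{G}$.
\end{conjecture}

Our proof of Theorem~\ref{thm:general} makes no attempt to control the dependence on $d$, which leaves the following question.

\begin{question}
In Theorem~\ref{thm:general}, can the coset progression be taken to have dimension $O(d)$ and density at least $(\epsilon/(2d))^dd^{-O(d)}$?
\end{question}

\end{document}
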